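\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Bes}{B^1_{\infty,1}}
\newcommand{\vk}{\varkappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of noncommuting operators for $p>2$]
{Functions of perturbed pairs of self-adjoint operators:
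sharp $\bS_p$ estimates for $p>2$ in terms of the commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov, Nazarov and Peller proved that for $f$ in the Besov class
$\Bes(\R^2)$ the map $(A,B)\mapsto f(A,B)$ on pairs of self-adjoint operators is Lipschitz in the norm of $\bS_p$ if $1\le p\le2$, and that this fails if $p>2$. We find the estimate that holds for the same class of functions for all $p\in(2,\infty]$. If $A$ and $B$ are perturbed by at most $d$ in $\bS_p$, then $f(A,B)$ changes in $\bS_p$ by at most
$$
\const\|f\|_{\Bes}\,d\,\big(1+d^{-2}\|AB-BA\|_{\bS_{p/2,\infty}}\big)^{1/2-1/p}.
$$
The constant is absolute, and nothing is assumed about the commutator of the perturbed pair. The bound is attained, up to an absolute constant, for all values of the parameters, and the weak ideal $\bS_{p/2,\infty}$ cannot be enlarged. In the operator norm we also determine the modulus of continuity at every individual pair and describe all points of Lipschitzness.
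\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{In}

This paper is concerned with the size of the increment of $f(A,B)$ when a pair $(A,B)$ of bounded self-adjoint operators is replaced with another such pair $(A',B')$. The operators in a pair are not required to commute, and $f(A,B)$ means the double operator integral
$$
f(A,B)=\iint f(x,y)\,dE_A(x)\,dE_B(y)
$$
with respect to the spectral measures of $A$ and $B$.

We begin with what is known. For one operator, Peller \cite{Pe1} showed that functions of Besov class $\Bes$ are operator Lipschitz. Aleksandrov, Peller, Potapov and Sukochev \cite{APPS} treated two variables. They proved that
\begin{equation}
\label{Lip}
\|f(A',B')-f(A,B)\|_{\bS_p}\le\const\|f\|_{\Bes}
\max\big\{\|A'-A\|_{\bS_p},\|B'-B\|_{\bS_p}\big\}
\end{equation}
for $f\in\Bes(\R^2)$ and $1\le p\le\infty$, provided that {\it both pairs commute}. Here and below, the norm of $\bS_\infty$ is the operator norm.

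The main theorem of Aleksandrov, Nazarov and Peller \cite{ANP} has two parts. If $1\le p\le2$, then \eqref{Lip} holds for arbitrary pairs. If $p>2$, it is false for arbitrary pairs. They also observed that \eqref{Lip} survives for every $p$ when $A$ and $B$ are scalar multiples of the identity, and called such pairs points of Lipschitzness.

The positive part has since been extended to contractions \cite{AP2} and to unbounded operators \cite{AP3}; it does not extend to triples \cite{Pe2}. The negative part was strengthened in \cite{AP1}: for $p>2$, a perturbation of class $\bS_p$ can produce an increment outside $\bS_p$. Recently, pairs whose commutator $[A,B]=AB-BA$ belongs to $\bS_p$ were studied in \cite{Pe3} and \cite{AP4}. In \cite{Pe3} commutator Lipschitz estimates are obtained for $p\le2$ and are shown to fail for $p>2$.

Our purpose is to find the inequality that takes the place of \eqref{Lip} for $p>2$, without shrinking the class of functions. The main result, Theorem \ref{main}, is the following. {\it Let $2<p\le\infty$ and $f\in\Bes(\R^2)$. If $\|A'-A\|_{\bS_p}\le d$ and $\|B'-B\|_{\bS_p}\le d$, then}
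\begin{equation}
\label{osn}
\|f(A',B')-f(A,B)\|_{\bS_p}\le\const\|f\|_{\Bes}\,
d\left(1+\frac{\|[A,B]\|_{\bS_{p/2,\infty}}}{d^2}\right)^{\frac12-\frac1p}.
\end{equation}
The constant depends neither on $p$ nor on the norms of the operators. At $p=2$ the last factor disappears and \eqref{osn} turns into the estimate of \cite{ANP}. Only one of the two commutators occurs in \eqref{osn}. In particular, {\it inequality {\em\eqref{Lip}} holds for all $p\in[1,\infty]$ as soon as one of the two pairs commutes}.

In \S~\ref{sharp} we show that \eqref{osn} is attained up to an absolute constant, whatever $p$, $d$ and the size of the commutator are. Together with the case $p\le2$ from \cite{ANP}, this gives the following two-sided form of the main theorem of \cite{ANP}. For all $1\le p\le\infty$, $d>0$ and $\Gamma\ge0$,
$$
\sup\|f(A',B')-f(A,B)\|_{\bS_p}\asymp
d\left(1+\frac\Gamma{d^2}\right)^{\max\{\frac12-\frac1p,\,0\}},
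$$
where the supremum is over $\|f\|_{\Bes}\le1$, pairs with
$\|[A,B]\|_{\bS_{p/2,\infty}}\le\Gamma$, and perturbations of $\bS_p$ norm at most $d$. We also prove in \S~\ref{sharp} that for $2<p<\infty$ the condition
$s_j([A,B])=O(j^{-2/p})$ is the weakest bound on the singular values of the commutator under which perturbations of class $\bS_p$ always produce increments of class $\bS_p$. This sharpens the result of \cite{AP1} quoted above.

For smoother functions the same method gives a bound that is linear in $d$. We prove in \S~\ref{est} that the Lipschitz constant at $(A,B)$ is at most
$$
\const\Big(\|f\|_{\Bes}+\|[A,B]\|^{1/2-1/p}\|f\|_{B^{2-2/p}_{\infty,1}}\Big),
$$
and in \S~\ref{sharp} that the order $2-2/p$ is best possible.

The main tool is a quantity $\vk_\lambda(A,B)$, the variation of the product of $E_A$ and $E_B$ over a grid of mesh $\lambda$. In \S~\ref{var} we show that it controls increments in the operator norm. In \S~\ref{com} we show that it is bounded by an absolute constant after removal of a Hilbert--Schmidt term, whose size is determined by the singular values of $[A,B]$ that exceed $\lambda^2$. These two facts are combined in \S~\ref{est} with the Hilbert--Schmidt estimate of \cite{ANP}.

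In the operator norm the variation gives the exact answer at each pair. We prove in \S~\ref{points} that the modulus of continuity at $(A,B)$, taken over the unit ball of $\Bes(\R^2)$, is equivalent to $\delta\vk_\delta(A,B)$. It follows that $(A,B)$ is a point of Lipschitzness if and only if the calculus $g\mapsto g(A,B)$ is bounded in the supremum norm. Finally, \S~\ref{unit} contains the version of \eqref{osn} for unitary operators.

Several ideas are borrowed. Expansions of functions of exponential type in their samples are used as in \cite{APPS} and \cite{ANP}. The estimate of \S~\ref{com} is an abstract relative of the Calder\'on--Vaillancourt theorem \cite{CV} and of its Besov versions \cite{Su}, \cite{Bo}, which deal with the pair $(x,-\ri\,d/dx)$. Its reduction to two square functions resembles Hwang's proof \cite{H}. The truncation in \S~\ref{est} is a standard device of nonlinear interpolation, cf.\ \cite{Ta}. The example in \S~\ref{sharp} is the Fourier matrix example of \cite{ANP}, rebuilt on the almost commuting unitary matrices considered by Voiculescu \cite{V}.

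\section{\bf Preliminaries}
\label{prel}

All operators are bounded and act on a separable Hilbert space. The symbols $\const$ and $c$ stand for positive absolute constants. Given two pairs $(A,B)$ and $(A',B')$ of self-adjoint operators, we write throughout
$$
K\df A'-A,\quad L\df B'-B,\quad C\df[A,B],\quad
\Delta f\df f(A',B')-f(A,B).
$$

{\bf 2.1. Besov classes.} Let $f_n=f*W_n$, $n\in\Z$, be the Littlewood--Paley pieces of a tempered distribution $f$ on $\R^2$, as in \cite[\S~2]{ANP}. The Fourier transform $\F f_n$ is supported in $\{2^{n-1}\le|\xi|\le2^{n+1}\}$. Put
$$
\|f\|_{B^s_{\infty,1}}\df\sum_{n\in\Z}2^{ns}\|f_n\|_{L^\infty}.
$$
The class $\Bes(\R^2)$ consists of those $f$ for which $\|f\|_{\Bes}<\infty$ and $\nabla f=\sum_n\nabla f_n$. The last series converges uniformly by Bernstein's inequality. Modulo constants, $\Bes(\R^2)$ is a Banach space.

Let $\E_\sigma$ be the set of bounded functions on $\R^2$ whose Fourier transform is supported in $[-\sigma,\sigma]^2$. Then $f_n\in\E_{2^{n+1}}$ for $f\in\Bes(\R^2)$. Each $f\in\E_\sigma$ belongs to $\Bes(\R^2)$, and
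$\|f\|_{\Bes}\le\const\sigma\|f\|_{L^\infty}$.

For $g\in C_c^\infty(\R^2)$ and $\e>0$, put
$g^{\langle\e\rangle}(x,y)\df\e g(x/\e,y/\e)$. The $n$th piece of this function is bounded by $\const\e\min\{1,(2^n\e)^{-3}\}\|g\|_{C^3}$. Hence
\begin{equation}
\label{C3}
\big\|g^{\langle\e\rangle}\big\|_{B^s_{\infty,1}}\le\const\e^{1-s}\|g\|_{C^3},
\qquad1\le s\le2.
\end{equation}

{\bf 2.2. Singular values.} For a bounded operator $T$ and $j\ge1$, let
$s_j(T)=\inf\{\|T-R\|:\rank R<j\}$. The weak ideal $\bS_{q,\infty}$ is defined by the quasinorm
$$
\|T\|_{\bS_{q,\infty}}\df\sup_{j\ge1}j^{1/q}s_j(T)\le\|T\|_{\bS_q}.
$$
For $q=\infty$ this is the operator norm. We also need the quantity
$$
e(T,t)\df\sum_{j\ge1}\big(s_j(T)-t\big)_+^2,\qquad t>0.
$$
Since $s_j(T_1+T_2)\le s_j(T_1)+\|T_2\|$, we have
\begin{equation}
\label{e1}
e(T_1+T_2,t)\le\|T_1\|_{\bS_2}^2\quad\mbox{whenever}\quad\|T_2\|\le t.
\end{equation}
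Termwise integration shows that for $2<p<\infty$ and $a>0$,
\begin{equation}
\label{e2}
\int_0^\infty e(T,a\delta)\,\delta^{p-3}\,d\delta=\beta_p\,a^{2-p}\|T\|_{\bS_p}^p,
\qquad\beta_p\df\frac2{p(p-1)(p-2)}.
\end{equation}
If $T$ is self-adjoint and $t\ge0$, its {\it truncation} $T^{[t]}$ is obtained by applying the function $x\mapsto\max\{-t,\min\{x,t\}\}$ to $T$. By the spectral theorem,
\begin{equation}
\label{tr}
\big\|T^{[t]}\big\|\le t\quad\mbox{and}\quad s_j\big(T-T^{[t]}\big)=\big(s_j(T)-t\big)_+.
\end{equation}

{\bf 2.3. Double operator integrals.} For a bounded operator $X$ we write
$$
f(A,B;X)\df\iint f(x,y)\,dE_A(x)X\,dE_B(y),
$$
so that $f(A,B)=f(A,B;I)$. We use two standard facts, see \cite{BS} or \cite[\S~2]{ANP}. First, suppose that $f(x,y)=\sum_mu_m(x)v_m(y)$ on the product of the spectra, where $\sum|u_m|^2\le M_1^2$ and $\sum|v_m|^2\le M_2^2$. Then $f(A,B;X)=\sum_mu_m(A)Xv_m(B)$, and the norm of this operator is at most $M_1M_2\|X\|$. Second,
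\begin{equation}
\label{HS}
\|f(A,B;X)\|_{\bS_2}\le\|f\|_{L^\infty}\|X\|_{\bS_2}.
\end{equation}

A Lipschitz function has a representation of the above kind on each square $[-R,R]^2$. Indeed, multiply it by a smooth cutoff, expand it in a Fourier series in $x$, and move the factor $1+|m|$ from the $m$th exponential to its coefficient. By Parseval's identity, $M_1M_2\le c_R(|f(0,0)|+\|\nabla f\|_{L^\infty})$, where $c_R$ depends only on $R$. Consequently, for fixed pairs the map $f\mapsto\Delta f$ is continuous from $\Bes(\R^2)$ to the bounded operators, and
\begin{equation}
\label{sum}
\Delta f=\sum_{n\in\Z}\Delta f_n,\qquad f\in\Bes(\R^2),
\end{equation}
with convergence in the operator norm.

We shall use the positive part of the main theorem of \cite{ANP}.

\begin{thm}[{\cite[Theorem 7.2]{ANP}}]
\label{ANP}
Let $1\le p\le2$ and $f\in\Bes(\R^2)$. For arbitrary pairs with $K,L\in\bS_p$,
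$$
\|\Delta f\|_{\bS_p}\le\const\|f\|_{\Bes}\max\big\{\|K\|_{\bS_p},\|L\|_{\bS_p}\big\}.
$$
\end{thm}

\section{\bf The variation of a pair of spectral measures and estimates in the operator norm}
\label{var}

Fix self-adjoint operators $A$ and $B$. For $\lambda>0$, consider the projections
\begin{equation}
\label{PQ}
P_j\df E_A\big([j\lambda,(j+1)\lambda)\big),\qquad
Q_k\df E_B\big([k\lambda,(k+1)\lambda)\big),\qquad j,k\in\Z.
\end{equation}
Only finitely many of them are nonzero.

\medskip

{\bf Definition.} {\it The variation of a bounded operator $X$ at scale $\lambda$ with respect to the pair $(A,B)$ is
$$
\vk_\lambda(X)\df\sup\Big\{\sum_{j,k\in\Z}\big|(XQ_k\xi,P_j\eta)\big|:~
\|\xi\|\le1,~\|\eta\|\le1\Big\}.
$$
For $X=I$ we denote this number by $\vk_\lambda(A,B)$.}

\medskip

If $A$ and $B$ commute, the operators $P_jQ_k$ are mutually orthogonal projections, and so $\vk_\lambda(A,B)=1$.

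\begin{lem}
\label{mesh}
For every positive integer $N$,
$$
\vk_{N\lambda}(X)\le\vk_\lambda(X)\le N\vk_{N\lambda}(X).
$$
\end{lem}

\Pf The left inequality is the triangle inequality. For the right one, put
$\xi^{(s)}=\sum_{k\equiv s}Q_k\xi$ and $\eta^{(r)}=\sum_{j\equiv r}P_j\eta$, the congruences being modulo $N$. Each interval of the coarse grid contains exactly one interval of the fine grid from each residue class. Therefore
$$
\sum_{j\equiv r,\ k\equiv s}|(XQ_k\xi,P_j\eta)|\le
\vk_{N\lambda}(X)\|\xi^{(s)}\|\,\|\eta^{(r)}\|.
$$
Now sum over $r$ and $s$, using $\sum_s\|\xi^{(s)}\|\le N^{1/2}\|\xi\|$ and the same bound for $\eta$. $\bl$

\medskip

In the next theorem the variation is taken with respect to the unperturbed pair only.

\begin{thm}
\label{op}
Let $f\in\E_\sigma$ and $\delta>0$, and put $\lambda=\max\{\delta,1/\sigma\}$. If $\|K\|\le\delta$ and $\|L\|\le\delta$, then for every bounded operator $X$,
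$$
\|f(A',B';X)-f(A,B;X)\|\le\const\sigma\|f\|_{L^\infty}\,\delta\,\vk_\lambda(X).
$$
\end{thm}

Replacing $f(x,y)$ with $f(x/\sigma,y/\sigma)$ and multiplying the four self-adjoint operators by $\sigma$, we reduce the theorem to the case $\sigma=1$. So let $\lambda=\max\{\delta,1\}$ for the rest of this section. For a sequence of vectors $\bet=\{\eta_j\}_{j\in\Z}$, put
$$
|\bet|_A\df\Big(\sum_{j\in\Z}\big(\|\eta_j\|^2+\lambda^{-2}\|(A-jI)\eta_j\|^2\big)\Big)^{1/2},
$$
and define $|\cdot|_B$ in the same way. We need two lemmas.

\begin{lem}
\label{seq}
For any sequences $\bxi=\{\xi_k\}$ and $\bet=\{\eta_j\}$ with $|\bxi|_B$ and $|\bet|_A$ finite,
$$
\sum_{j,k\in\Z}|(X\xi_k,\eta_j)|\le24\,\lambda\,\vk_\lambda(X)\,|\bxi|_B\,|\bet|_A.
$$
\end{lem}

\Pf Let $N=\lceil\lambda\rceil\le2\lambda$ and $\nu(k)=\lfloor k/\lambda\rfloor$. The map $\nu$ is one-to-one on each residue class modulo $N$. For residues $r,s$ and integers $m,n$, put
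$$
\xi^{(s,n)}=\sum_{k\equiv s}Q_{\nu(k)+n}\xi_k,\qquad
\eta^{(r,m)}=\sum_{j\equiv r}P_{\nu(j)+m}\eta_j.
$$
These sums are orthogonal, and by the definition of the variation,
$$
\sum_{j\equiv r,\ k\equiv s}\big|(XQ_{\nu(k)+n}\xi_k,P_{\nu(j)+m}\eta_j)\big|
\le\vk_\lambda(X)\|\xi^{(s,n)}\|\,\|\eta^{(r,m)}\|.
$$
Since $\xi_k=\sum_nQ_{\nu(k)+n}\xi_k$ and $\eta_j=\sum_mP_{\nu(j)+m}\eta_j$, it follows that
$$
\sum_{j,k}|(X\xi_k,\eta_j)|\le\vk_\lambda(X)
\Big(\sum_{s,n}\|\xi^{(s,n)}\|\Big)\Big(\sum_{r,m}\|\eta^{(r,m)}\|\Big).
$$
If $y$ lies in the interval that defines $Q_{\nu(k)+n}$, then $|(y-k)/\lambda-n|<1$, whence $1+n^2\le3\big(1+\lambda^{-2}(y-k)^2\big)$. As $\sum_n(1+n^2)^{-1}\le4$, the Cauchy--Schwarz inequality gives
$$
\Big(\sum_{s,n}\|\xi^{(s,n)}\|\Big)^2\le
4N\sum_{k,n}(1+n^2)\|Q_{\nu(k)+n}\xi_k\|^2\le24\lambda\,|\bxi|_B^2.
$$
The second factor is estimated in the same way. $\bl$

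\medskip

Fix a real Schwartz function $\varphi$ on $\R$ whose Fourier transform
$(\F\varphi)(t)=\int\varphi(x)e^{-\ri xt}dx$ equals $1$ near $[-1,1]$ and is supported in $[-2,2]$. Put $\varphi_j(x)=\varphi(x-j)$.

\begin{lem}
\label{sq}
Let $\|A'-A\|\le\delta$ and let $\eta$ be a unit vector. Put
$\bet=\{\varphi_j(A)\eta\}_{j\in\Z}$ and $\bet'=\{\varphi_j(A')\eta\}_{j\in\Z}$. Then
$$
|\bet|_A+|\bet'|_A\le\const\qquad\mbox{and}\qquad|\bet'-\bet|_A\le\const\frac\delta\lambda.
$$
\end{lem}

\Pf The vector $\varphi_j(A)\eta$ is the $j$th Fourier coefficient of the function
$t\mapsto(\F\varphi)(t)e^{\ri tA}\eta$ on $[-\pi,\pi]$, and similarly for $A'$. Parseval's identity and the inequality $\|e^{\ri tA'}-e^{\ri tA}\|\le|t|\delta$ yield
$$
\sum_j\big(\|\varphi_j(A)\eta\|^2+\|\varphi_j(A')\eta\|^2\big)\le\const,\qquad
\sum_j\big\|\big(\varphi_j(A')-\varphi_j(A)\big)\eta\big\|^2\le\const\delta^2.
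$$
The same inequalities hold for the translates $\psi_j$ of $\psi(x)=x\varphi(x)$. Furthermore,
$$
(A-jI)\varphi_j(A)=\psi_j(A),\qquad(A-jI)\varphi_j(A')=\psi_j(A')-K\varphi_j(A').
$$
Since $\lambda\ge1$ and $\lambda\ge\|K\|$, this proves the first assertion. Subtracting the two identities, we get $|\bet'-\bet|_A\le\const\delta$, which is the second assertion for $\delta\le1$. For $\delta>1$ we have $\delta/\lambda=1$, and the second assertion follows from the first. $\bl$

\medskip

{\bf Proof of Theorem \ref{op}.} By the sampling formula, each $f\in\E_1$ satisfies
$$
f(x,y)=\sum_{j,k\in\Z}f(j,k)\varphi_j(x)\varphi_k(y).
$$
We have $\sum_j\sup_{|x|\le R}|\varphi_j(x)|<\infty$ for every $R$. Thus
$f(A,B;X)=\sum f(j,k)\varphi_j(A)X\varphi_k(B)$ with absolute convergence, and the same is true for $(A',B')$.

Take unit vectors $\xi$ and $\eta$. Define $\bet,\bet'$ as in Lemma \ref{sq}, and define $\bxi,\bxi'$ similarly from $\xi$, $B$ and $B'$. Then
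$$
\big((f(A',B';X)-f(A,B;X))\xi,\eta\big)=
\sum_{j,k}f(j,k)\Big((X\xi'_k,\eta'_j-\eta_j)+\big(X(\xi'_k-\xi_k),\eta_j\big)\Big).
$$
By Lemmas \ref{seq} and \ref{sq}, the modulus of this sum is at most
$$
24\lambda\vk_\lambda(X)\|f\|_{L^\infty}
\big(|\bxi'|_B|\bet'-\bet|_A+|\bxi'-\bxi|_B|\bet|_A\big)
\le\const\delta\,\vk_\lambda(X)\|f\|_{L^\infty}.\quad\bl
$$

\section{\bf Estimates of the variation in terms of the commutator}
\label{com}

The following theorem uses nothing about $C=[A,B]$ except its singular values. In particular, no iterated commutators occur.

\begin{thm}
\label{dec}
Let $\lambda>0$ and suppose that $\sum_j(s_j(C)-\lambda^2)_+<\infty$. Then $I=G+H$, where
$$
\vk_\lambda(G)\le14\qquad\mbox{and}\qquad
\|H\|_{\bS_2}^2\le\frac{180}{\lambda^2}\sum_{j\ge1}\big(s_j(C)-\lambda^2\big)_+.
$$
\end{thm}

\Pf Dividing $A$ and $B$ by $\lambda$, we may assume that $\lambda=1$. Truncation of the self-adjoint operator $\ri C$ gives
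$$
C=C_0+C_1,\qquad\|C_0\|\le1,\qquad\|C_1\|_{\bS_1}=\sum_j\big(s_j(C)-1\big)_+.
$$
Let $P_j$ and $Q_k$ be as in \eqref{PQ}, and put
$$
a_j=A-(j+\ri)I,\quad b_k=B-(k+\ri)I,\quad R_j=a_j^{-1},\quad S_k=b_k^{-1}.
$$
These operators are normal, $\|S_k\|\le1$, $\|a_jP_j\|\le\sqrt2$ and $\|b_kQ_k\|\le\sqrt2$. Since
$\sum_j(1+(x-j)^2)^{-1}\le\pi\coth\pi<4$ for all real $x$, every vector $u$ satisfies
\begin{equation}
\label{res}
\sum_j\|R_ju\|^2\le4\|u\|^2,\qquad\sum_k\|S_ku\|^2\le4\|u\|^2,
\end{equation}
and the same holds for $R_j^*$ and $S_k^*$.

From $a_jb_k-b_ka_j=C$ we get $S_ka_j=a_jS_k+S_kCS_k$. Multiplying on the right by $R_jb_k$, we obtain
$$
I=(a_jS_k+S_kCS_k)R_jb_k.
$$
Hence $P_jQ_k=G_{jk}+H_{jk}$, where
$$
G_{jk}\df P_j(a_jS_k+S_kC_0S_k)R_jb_kQ_k,\qquad H_{jk}\df P_jS_kC_1S_kR_jb_kQ_k.
$$
Put $G=\sum_{j,k}G_{jk}$ and $H=\sum_{j,k}H_{jk}$. These sums are finite, $G+H=I$, and $P_jGQ_k=G_{jk}$.

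For unit vectors $\xi$ and $\eta$,
$$
|(G_{jk}\xi,\eta)|\le\|R_jb_kQ_k\xi\|\,\big(\|S_k^*a_j^*P_j\eta\|+\|S_k^*P_j\eta\|\big).
$$
We apply \eqref{res}, summing first over $j$ in the first factor and first over $k$ in the second:
$$
\sum_{j,k}\|R_jb_kQ_k\xi\|^2\le8,\qquad\sum_{j,k}\|S_k^*a_j^*P_j\eta\|^2\le8,\qquad
\sum_{j,k}\|S_k^*P_j\eta\|^2\le4.
$$
Therefore $\vk_1(G)\le\sqrt8(\sqrt8+2)<14$. In particular,
$\|H_{jk}\|=\|P_jQ_k-G_{jk}\|\le15$.

Next we claim that
\begin{equation}
\label{S1}
\sum_{j,k}\|H_{jk}\|_{\bS_1}\le12\|C_1\|_{\bS_1}.
\end{equation}
The expression for $H_{jk}$ is linear in $C_1$. By the Schmidt expansion, it suffices to check \eqref{S1} with $C_1$ replaced by $(\cdot,v)u$, where $u$ and $v$ are unit vectors. In this case
$$
\|H_{jk}\|_{\bS_1}=\|P_jS_ku\|\,\|Q_kb_k^*R_j^*S_k^*v\|\le\sqrt2\,\|P_jS_ku\|\,\|R_j^*S_k^*v\|.
$$
By \eqref{res}, $\sum_{j,k}\|P_jS_ku\|^2\le4$ and $\sum_{j,k}\|R_j^*S_k^*v\|^2\le16$. This proves \eqref{S1}, because $8\sqrt2<12$.

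Finally, the operators $H_{jk}$ are mutually orthogonal in $\bS_2$, and so
$$
\|H\|_{\bS_2}^2=\sum_{j,k}\|H_{jk}\|_{\bS_2}^2\le
\sum_{j,k}\|H_{jk}\|\,\|H_{jk}\|_{\bS_1}\le180\|C_1\|_{\bS_1}.\quad\bl
$$

\begin{cor}
\label{CV}
For every $\lambda>0$,
$$
\vk_\lambda(A,B)\le14\big(1+\lambda^{-1}\|[A,B]\|^{1/2}\big).
$$
\end{cor}

\Pf Let $N=\lfloor\lambda^{-1}\|C\|^{1/2}\rfloor+1$. At scale $N\lambda$, Theorem \ref{dec} gives $H=0$, that is, $\vk_{N\lambda}(A,B)\le14$. Now apply Lemma \ref{mesh}. $\bl$

\section{\bf Estimates of increments in the case $2<p\le\infty$}
\label{est}

We can now prove the main result of the paper.

\begin{thm}
\label{main}
Let $2<p\le\infty$, $d>0$ and $f\in\Bes(\R^2)$. Suppose that $A$, $B$, $A'$, $B'$ are self-adjoint operators such that $\|[A,B]\|_{\bS_{p/2,\infty}}<\infty$, $\|A'-A\|_{\bS_p}\le d$ and $\|B'-B\|_{\bS_p}\le d$. Then
$$
\|f(A',B')-f(A,B)\|_{\bS_p}\le\const\|f\|_{\Bes}\,
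d\left(1+\frac{\|[A,B]\|_{\bS_{p/2,\infty}}}{d^2}\right)^{\frac12-\frac1p}
$$
with an absolute constant.
\end{thm}

Along with it we prove an estimate that is linear in $d$ and does not require the commutator to be compact.

\begin{thm}
\label{lin}
Let $2<p\le\infty$, and let $f\in\Bes(\R^2)$ satisfy $\|f\|_{B^{2-2/p}_{\infty,1}}<\infty$. If $\|A'-A\|_{\bS_p}\le d$ and $\|B'-B\|_{\bS_p}\le d$, then
$$
\|f(A',B')-f(A,B)\|_{\bS_p}\le
\const\Big(\|f\|_{\Bes}+\|[A,B]\|^{\frac12-\frac1p}\|f\|_{B^{2-2/p}_{\infty,1}}\Big)\,d.
$$
\end{thm}

For finite $p$ the two theorems correspond to two choices of $N$ in the following lemma.

\begin{lem}
\label{key}
There is an absolute constant $c_0$ with the following property. Let $f\in\E_\sigma$ and $\sigma\|f\|_{L^\infty}\le1$. Let $N$ be a positive integer, $\delta>0$ and $\lambda=\max\{\delta,1/\sigma\}$. Then
\begin{equation}
\label{ekey}
e(\Delta f,c_0N\delta)\le c_0^2\Big(e(K,\delta)+e(L,\delta)+
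\frac1{(\sigma N\lambda)^2}\sum_{j\ge1}\big(s_j(C)-N^2\lambda^2\big)_+\Big).
\end{equation}
\end{lem}

\Pf We may assume that the right-hand side is finite. Let $I=G+H$ be the decomposition of Theorem \ref{dec} at scale $N\lambda$. Put $\widetilde A=A+K^{[\delta]}$ and $\widetilde B=B+L^{[\delta]}$. Then $\Delta f=T_1+T_2+T_3$, where
\begin{align*}
T_1&=f(A',B')-f(\widetilde A,\widetilde B),\\
T_2&=f(\widetilde A,\widetilde B;H)-f(A,B;H),\\
T_3&=f(\widetilde A,\widetilde B;G)-f(A,B;G).
\end{align*}
Theorem \ref{ANP} with $p=2$ and \eqref{tr} give
$\|T_1\|_{\bS_2}^2\le\const\big(e(K,\delta)+e(L,\delta)\big)$. By \eqref{HS} and Theorem \ref{dec},
$$
\|T_2\|_{\bS_2}^2\le\frac4{\sigma^2}\|H\|_{\bS_2}^2\le
\frac{720}{(\sigma N\lambda)^2}\sum_j\big(s_j(C)-N^2\lambda^2\big)_+.
$$
By Theorem \ref{op} and Lemma \ref{mesh},
$$
\|T_3\|\le\const\delta\,\vk_\lambda(G)\le\const N\delta\,\vk_{N\lambda}(G)\le\const N\delta.
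$$
The lemma now follows from \eqref{e1}. $\bl$

\medskip

{\bf Proof of Theorem \ref{main}.} Put $\gamma=\|C\|_{\bS_{p/2,\infty}}^{1/2}$. In view of \eqref{sum}, it is enough to show that
\begin{equation}
\label{goal}
\|\Delta f\|_{\bS_p}\le\const d\,(1+\gamma/d)^{1-2/p}
\quad\mbox{if}\quad f\in\E_\sigma,\quad\sigma\|f\|_{L^\infty}\le1.
\end{equation}
For $p=\infty$, Theorem \ref{op} with $\delta=d$ and Corollary \ref{CV} give
\begin{equation}
\label{inf}
\|\Delta f\|\le\const d\,\big(1+\|C\|^{1/2}\min\{1/d,\sigma\}\big),
\end{equation}
which implies \eqref{goal}.

Let $2<p<\infty$. At most $\gamma^pt^{-p/2}$ singular values of $C$ exceed $t$. Thus for $\mu>0$,
$$
\sum_j\big(s_j(C)-\mu^2\big)_+\le\int_{\mu^2}^\infty\gamma^pt^{-p/2}\,dt=\frac2{p-2}\,\gamma^p\mu^{2-p}.
$$
So the last term in the parentheses in \eqref{ekey} is at most
$\frac2{p-2}(\gamma/N)^p\sigma^{-2}\lambda^{-p}$. Recalling that $\lambda=\max\{\delta,1/\sigma\}$, we compute
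$$
\int_0^\infty\sigma^{-2}\lambda^{-p}\delta^{p-3}\,d\delta=
\sigma^{p-2}\int_0^{1/\sigma}\delta^{p-3}\,d\delta+\sigma^{-2}\int_{1/\sigma}^\infty\delta^{-3}\,d\delta
=\frac p{2(p-2)}.
$$
Multiply \eqref{ekey} by $\delta^{p-3}$, integrate over $\delta>0$ with $N$ fixed, and use \eqref{e2}. The result is
\begin{equation}
\label{int}
\|\Delta f\|_{\bS_p}^p\le c_0^p\,N^{p-2}\Big(2d^p+\Big(\frac{\alpha_p\gamma}N\Big)^p\Big),
\qquad\alpha_p\df\left(\frac{p^2(p-1)}{2(p-2)}\right)^{1/p}.
\end{equation}
Choosing $N=\lfloor\alpha_p\gamma/d\rfloor+1$, we get
$$
\|\Delta f\|_{\bS_p}\le3^{1/p}c_0\,d\,(1+\alpha_p\gamma/d)^{1-2/p}.
$$
We have $\alpha_p\ge1$. The function $p\mapsto\alpha_p^{1-2/p}$ is continuous on $(2,\infty)$ and tends to $1$ at both ends, so it is bounded. This proves \eqref{goal}. $\bl$

\medskip

{\bf Proof of Theorem \ref{lin}.} By \eqref{sum}, it is enough to show that
$$
\|\Delta f\|_{\bS_p}\le\const d\,\big(1+\sigma\|C\|^{1/2}\big)^{1-2/p}
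\quad\mbox{if}\quad f\in\E_\sigma,\quad\sigma\|f\|_{L^\infty}\le1.
$$
For $p=\infty$ this follows from \eqref{inf}. For finite $p$, take
$N=\lfloor\sigma\|C\|^{1/2}\rfloor+1$. Then $N^2\lambda^2\ge\|C\|$ for every $\delta$, and the last term in \eqref{ekey} vanishes. Integrating as above, we obtain $\|\Delta f\|_{\bS_p}^p\le2c_0^pN^{p-2}d^p$. $\bl$

\medskip

Theorem \ref{main} also provides a substitute for the commutator Lipschitz estimate, which is false for $p>2$ by \cite{Pe3}.

\begin{cor}
Let $2<p\le\infty$, $d>0$ and $f\in\Bes(\R^2)$. If $\|R\|\le1$,
$\|[A,R]\|_{\bS_p}\le d$ and $\|[B,R]\|_{\bS_p}\le d$, then
$\|[f(A,B),R]\|_{\bS_p}$ is at most a constant times the right-hand side of {\em\eqref{osn}}.
\end{cor}

\Pf For unitary $R$, apply Theorem \ref{main} with $A'=R^*AR$ and $B'=R^*BR$. In general, passing to the real and imaginary parts, we may assume that $R=R^*$. Then $R=\sum_mw_me^{\ri mR}$, where the $w_m$ are the Fourier coefficients of a smooth $2\pi$-periodic function equal to $x$ on $[-1,1]$. The unitary operator $e^{\ri mR}$ satisfies the hypotheses with $|m|d$ in place of $d$. For $m\ne0$ this change multiplies the right-hand side of \eqref{osn} by at most $|m|$, and $\sum_m|mw_m|<\infty$. $\bl$

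\section{\bf The estimates cannot be improved}
\label{sharp}

Fix a real function $\theta\in C_c^\infty(-1,3)$ such that $\theta(x)=x$ on $[0,2]$, and let $\rho$ be its derivative. We shall use finite sums
\begin{equation}
\label{g}
g(x,y)=\sum_{l,m}\tau_{lm}\,\theta(x-x_l)\rho(y-y_m),\qquad|\tau_{lm}|=1,
\end{equation}
in which the points $x_l$ are at mutual distance at least $4$, and so are the points $y_m$. The terms have disjoint supports. Hence $\|g\|_{C^3}\le\const$, and by \eqref{C3}, $\|g^{\langle\e\rangle}\|_{\Bes}\le\const$ for all $\e>0$.

\begin{lem}
\label{ex}
For each odd $N\ge13$ there are self-adjoint $N\times N$ matrices $A_N$, $B_N$ and a function $g_N$ of the form {\em\eqref{g}} such that $\|A_N\|\le3N$, $\|B_N\|\le3N$,
$$
\|[A_N,B_N]\|\le60N\qquad\mbox{and}\qquad
\|g_N(A_N+I,B_N)-g_N(A_N,B_N)\|\ge\tfrac13N^{1/2}.
$$
\end{lem}

\Pf Let $U$ be the diagonal matrix with entries $e^{2\pi\ri j/N}$, $1\le j\le N$, and let $V$ be the cyclic shift. Put $A_N=3N\im U$ and $B_N=3N\im V$. Each of the four commutators $[U^{\pm1},V^{\pm1}]$ has norm at most $2\pi/N$, so $\|[A_N,B_N]\|\le18\pi N<60N$.

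Since $N$ is odd, both $A_N$ and $B_N$ have the simple eigenvalues
$$
x_l=3N\sin(\pi l/N),\qquad l\in\Z,\quad|l|<N/2.
$$
The corresponding unit eigenvectors $u_l$ and $v_l$ are those of $U$ and $V$, and so $|(v_m,u_l)|=N^{-1/2}$. The derivative of $t\mapsto3N\sin(\pi t/N)$ is at least $3\pi/2>4$ for $|t|\le N/3$, and $N/4+1\le N/3$. Thus each $x_l$ with $|l|\le N/4$ is at distance at least $4$ from all other eigenvalues. There are at least $N/3$ such indices.

Define $g_N$ by \eqref{g} with $|l|,|m|\le N/4$, $y_m=x_m$ and
$\tau_{lm}(v_m,u_l)=N^{-1/2}$. Then $g_N(A_N,B_N)=0$, while
$$
g_N(A_N+I,B_N)=\sum_{l,m}\tau_{lm}(v_m,u_l)(\cdot,v_m)u_l
=N^{-1/2}\Big(\,\cdot\,,\sum_mv_m\Big)\sum_lu_l.
$$
The norm of this operator is at least $N^{-1/2}\cdot N/3$. $\bl$

\medskip

Put $A=\e A_N$, $B=\e B_N$, $A'=A+\e I$ and $f=g_N^{\langle\e\rangle}$. Then $[A',B]=[A,B]$, and
\begin{equation}
\label{scal}
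\begin{gathered}
\|[A,B]\|\le60N\e^2,\qquad\|A'-A\|_{\bS_p}=\e N^{1/p},\\
\|f(A',B)-f(A,B)\|_{\bS_p}\ge\tfrac13\e N^{1/2}.
\end{gathered}
\end{equation}

We first show that Theorem \ref{main} is attained, even if both commutators are controlled in the stronger norm of $\bS_{p/2}$.

\begin{thm}
\label{low}
Let $2\le p\le\infty$, $d>0$ and $\Gamma\ge0$. There are self-adjoint matrices $A$, $A'$, $B$ and a function $f$ with $\|f\|_{\Bes}\le1$ such that
$\|A'-A\|_{\bS_p}=d$, $\|[A,B]\|_{\bS_{p/2}}=\|[A',B]\|_{\bS_{p/2}}\le\Gamma$, and
$$
\|f(A',B)-f(A,B)\|_{\bS_p}\ge c\,d\,(1+\Gamma/d^2)^{1/2-1/p}.
$$
\end{thm}

\Pf It suffices to find $f$ with $\|f\|_{\Bes}\le\const$. If $\Gamma<780d^2$, take the scalars $A=B=0$, $A'=d$ and the function $f(x,y)=d\,\theta(x/d)\rho(y/d)$. The increment then equals $d$.

Otherwise, let $N$ be the largest odd integer with $60Nd^2\le\Gamma$. Then $N\ge13$ and $N\ge c(1+\Gamma/d^2)$. Use \eqref{scal} with $\e=dN^{-1/p}$. The $\bS_{p/2}$ norm of the commutator is at most $N^{2/p}\cdot60N\e^2\le\Gamma$, and the norm of the increment is at least $\frac13dN^{1/2-1/p}$. $\bl$

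\medskip

The scalar example also gives the lower bound for $1\le p\le2$ stated in the introduction. We turn to the optimality of the ideal $\bS_{p/2,\infty}$.

\begin{thm}
\label{ideal}
Let $2<p<\infty$ and let $\{t_j\}_{j\ge1}$ be a nonincreasing sequence of nonnegative numbers. The following are equivalent:

{\em(i)} $t_j=O(j^{-2/p})$;

{\em(ii)} $f(A',B')-f(A,B)\in\bS_p$ whenever $f\in\Bes(\R^2)$, $A'-A\in\bS_p$, $B'-B\in\bS_p$ and $s_j([A,B])\le t_j$ for all $j$.
\end{thm}

\Pf By Theorem \ref{main}, (i) implies (ii). Suppose that (i) fails. For $r\ge1$, take an odd $N_r\ge13$ with $N_r^{1/2-1/p}\ge4^r$. Starting with $J_0=1$, choose integers $J_r$ such that
$$
J_r\ge2J_{r-1},\qquad J_r\ge N_r^p,\qquad J_r^{2/p}\,t_{J_r}\ge240N_r.
$$
Put $m_r=\lfloor J_r/(2N_r)\rfloor$, so that $J_r/4\le m_rN_r\le J_r/2$, and let
$$
\e_r=2^{-r}(m_rN_r)^{-1/p}\le2J_r^{-1/p}.
$$
Let the $r$th block be the orthogonal sum of $m_r$ copies of the matrices in \eqref{scal} with $N=N_r$ and $\e=\e_r$. Let $A$, $A'$ and $B'=B$ be the orthogonal sums of all the blocks. These operators are bounded, because $3N_r\e_r\le6$. The perturbation has $\bS_p$ norm $2^{-r}$ on the $r$th block, so $A'-A\in\bS_p$.

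On the $r$th block the commutator has norm at most $60N_r\e_r^2\le t_{J_r}$. The total dimension $D_r$ of the first $r$ blocks is at most $\frac12(J_1+\dots+J_r)\le J_r$. If $D_{r-1}<j\le D_r$, we discard the first $r-1$ blocks and find that
$s_j([A,B])\le t_{J_r}\le t_j$.

For $f=g_{N_r}^{\langle\e_r\rangle}$, the $r$th block alone gives
$$
\|\Delta f\|_{\bS_p}\ge\tfrac13m_r^{1/p}\e_rN_r^{1/2}=\tfrac132^{-r}N_r^{1/2-1/p}\ge\tfrac132^r.
$$
These functions form a bounded sequence in $\Bes(\R^2)$. If (ii) were true, the map $f\mapsto\Delta f$ would be bounded from $\Bes(\R^2)$ to $\bS_p$ by the closed graph theorem and Subsection 2.3. This is a contradiction. $\bl$

\medskip

{\bf Remark.} The order $2-2/p$ in Theorem \ref{lin} is also optimal. Suppose that $1\le s\le2$ and that
$\|\Delta f\|_{\bS_p}\le M(\|f\|_{\Bes}+\|f\|_{B^s_{\infty,1}})\,d$
whenever $\|[A,B]\|\le1$. Apply \eqref{scal} and \eqref{C3} with $\e=(60N)^{-1/2}$. We get $N^{1/2-1/p}\le\const MN^{(s-1)/2}$ for all odd $N\ge13$, whence $s\ge2-2/p$.

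\section{\bf Which pairs are points of Lipschitzness?}
\label{points}

Theorem \ref{low} concerns the worst pair with a commutator of given size. In the operator norm we can give a two-sided estimate for each pair separately. Put
$$
\Omega_{A,B}(\delta)\df\sup\big\{\|\Delta f\|:~\|f\|_{\Bes}\le1,~\|A'-A\|\le\delta,~\|B'-B\|\le\delta\big\}.
$$

\begin{thm}
\label{mod}
For every pair $(A,B)$ of self-adjoint operators and every $\delta>0$,
$$
c\,\delta\,\vk_\delta(A,B)\le\Omega_{A,B}(\delta)\le\const\delta\,\vk_\delta(A,B).
$$
\end{thm}

\Pf Given $n\in\Z$, choose $\sigma\in[2^{n+1},2^{n+2})$ so that $\sigma\delta$ is an integer power of $2$. Then $f_n\in\E_\sigma$, and $\max\{\delta,1/\sigma\}$ is an integer multiple of $\delta$. By Theorem \ref{op} and Lemma \ref{mesh},
$\|\Delta f_n\|\le\const2^n\|f_n\|_{L^\infty}\delta\,\vk_\delta(A,B)$.
Summing over $n$ gives the upper bound.

For the lower bound, let $P_j$ and $Q_k$ be the projections \eqref{PQ} with $\lambda=\delta$. The number $\vk_\delta(A,B)$ is the supremum of $\|\sum_{j,k}\tau_{jk}P_jQ_k\|$ over unimodular $\tau_{jk}$, where we keep only the indices of nonzero projections. Fix such $\tau_{jk}$ and residues $r,s$ modulo $4$. Put
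$$
g(x,y)=\sum_{j\equiv r,\ k\equiv s}\tau_{jk}\theta(x-j)\rho(y-k),\qquad
P=\sum_{j\equiv r}P_j,\qquad Q=\sum_{k\equiv s}Q_k.
$$
Both $\theta(t+1)-\theta(t)$ and $\rho(t)$ equal $1$ on $[0,1)$ and vanish on $[4m,4m+1)$ for every nonzero integer $m$. Hence
\begin{equation}
\label{test}
P\big(g^{\langle\delta\rangle}(A+\delta I,B)-g^{\langle\delta\rangle}(A,B)\big)Q
=\delta\sum_{j\equiv r,\ k\equiv s}\tau_{jk}P_jQ_k.
\end{equation}
As $g$ is of the form \eqref{g}, the left-hand side has norm at most $\const\Omega_{A,B}(\delta)$. It remains to add up the $16$ choices of $r$ and $s$. $\bl$

\begin{thm}
\label{pts}
For a pair $(A,B)$ of self-adjoint operators, the following are equivalent:

{\em(i)} for each $f\in\Bes(\R^2)$ there is $M_f$ such that
$\|\Delta f\|\le M_f\max\{\|K\|,\|L\|\}$ for all pairs $(A',B')$;

{\em(ii)} $\sup_{\delta>0}\vk_\delta(A,B)<\infty$;

{\em(iii)} there is $M$ such that $\|g(A,B)\|\le M\|g\|_{L^\infty}$ for all $g\in C_c^\infty(\R^2)$;

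{\em(iv)} there is $M$ such that for all $f\in\Bes(\R^2)$, all pairs $(A',B')$ and all $n\ge1$,
$$
\sum_{j\le n}s_j(\Delta f)\le M\|f\|_{\Bes}\sum_{j\le n}\big(s_j(K)+s_j(L)\big).
$$
\end{thm}

\Pf (i)$\Rightarrow$(ii). By the uniform boundedness principle, $\Omega_{A,B}(\delta)/\delta$ is bounded. Now apply Theorem \ref{mod}.

(ii)$\Rightarrow$(iv). Let $\vk$ be the supremum in (ii). Put $\delta=\max\{s_n(K),s_n(L)\}$, $\widetilde A=A+K^{[\delta]}$ and $\widetilde B=B+L^{[\delta]}$. By Theorem \ref{ANP} with $p=1$, \eqref{tr} and Theorem \ref{mod},
\begin{align*}
\sum_{j\le n}s_j(\Delta f)&\le
\|f(A',B')-f(\widetilde A,\widetilde B)\|_{\bS_1}+n\|f(\widetilde A,\widetilde B)-f(A,B)\|\\
&\le\const\|f\|_{\Bes}\Big(\sum_{j\le n}\big(s_j(K)+s_j(L)\big)+\vk n\delta\Big),
\end{align*}
and $n\delta\le\sum_{j\le n}(s_j(K)+s_j(L))$.

(iv)$\Rightarrow$(i). Take $n=1$.

(ii)$\Rightarrow$(iii). With $\lambda=\delta$ in \eqref{PQ}, put $A_\delta=\sum_jj\delta P_j$ and $B_\delta=\sum_kk\delta Q_k$. The operator $g(A_\delta,B_\delta)=\sum g(j\delta,k\delta)P_jQ_k$ has norm at most $\vk\|g\|_{L^\infty}$. By Theorem \ref{mod}, it tends to $g(A,B)$ as $\delta\to0$.

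(iii)$\Rightarrow$(ii). By (iii), applied to the function
$g^{\langle\delta\rangle}(x+\delta,y)-g^{\langle\delta\rangle}(x,y)$, the left-hand side of \eqref{test} has norm at most $\const M\delta$. Thus $\vk_\delta(A,B)\le\const M$. $\bl$

\medskip

{\bf Remark.} By Ky Fan's dominance theorem, (iv) gives a Lipschitz estimate at $(A,B)$ in every $\bS_p$, $1\le p\le\infty$, with a constant independent of $p$. All commuting pairs satisfy (ii). So do all pairs in which the spectrum of $A$ consists of $m<\infty$ points, because then
$$
\sum_{j,k}|(Q_k\xi,P_j\eta)|\le\|\xi\|\sum_j\|P_j\eta\|\le m^{1/2}\|\xi\|\,\|\eta\|.
$$

\medskip

{\bf Problem.} Describe the points of Lipschitzness in the norm of $\bS_p$ for one fixed $p\in(2,\infty)$. The conditions of Theorem \ref{pts} are sufficient, but we have not found a necessary and sufficient condition.

\section{\bf Pairs of unitary operators}
\label{unit}

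For unitary operators $U$, $V$ and for $f$ in the Besov class $\Bes(\T^2)$, the operator $f(U,V)$ is defined by the same double operator integral, see \cite[\S~12]{ANP}. We equip $\Bes(\T^2)$ with its usual norm, which dominates the supremum norm.

\begin{thm}
Let $2<p\le\infty$, $d>0$ and $f\in\Bes(\T^2)$. If $U$, $V$, $U'$, $V'$ are unitary operators with $\|U'-U\|_{\bS_p}\le d$ and $\|V'-V\|_{\bS_p}\le d$, then
$$
\|f(U',V')-f(U,V)\|_{\bS_p}\le\const\|f\|_{\Bes}\,
d\left(1+\frac{\|[U,V]\|_{\bS_{p/2,\infty}}}{d^2}\right)^{\frac12-\frac1p}.
$$
\end{thm}

\Pf Let $\{\chi_\omega\}$ be a smooth partition of unity on $\T$ subordinate to the four arcs $\{\zeta:\operatorname{Re}\omega\zeta>1/2\}$, $\omega^4=1$. The function $\im\omega\zeta$ is a smooth coordinate near the closure of the corresponding arc. Locally, the Besov class is preserved by smooth changes of variables and by multiplication by smooth functions, see \cite{Tr}. Therefore
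$$
f(\zeta,\tau)=\sum_{\omega,\mu}\chi_\omega(\zeta)\,g_{\omega\mu}(\im\omega\zeta,\im\mu\tau)\,\chi_\mu(\tau),
$$
where each $g_{\omega\mu}$ is supported in $[-1,1]^2$ and
$\|g_{\omega\mu}\|_{\Bes(\R^2)}\le\const\|f\|_{\Bes}$. Thus $f(U,V)$ is a sum of $16$ products
$$
\chi_\omega(U)\,g_{\omega\mu}(\im\omega U,\im\mu V)\,\chi_\mu(V).
$$

Expanding $\chi_\omega$ and $\chi_\mu$ in Fourier series, we see that the outer factors change by at most $\const d$ in $\bS_p$. By Subsection 2.3, the middle factor has norm at most $\const\|f\|_{\Bes}$ for either pair. Its increment is estimated by Theorem \ref{main}. Indeed, the commutator $C=[\im\omega U,\im\mu V]$ is the average of four operators with the same singular values as $[U,V]$. Hence $s_{4j-3}(C)\le s_j([U,V])$, and so
$\|C\|_{\bS_{p/2,\infty}}\le4\|[U,V]\|_{\bS_{p/2,\infty}}$. $\bl$

\end{document}
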